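\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Adeles}{{\mathbb A}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Wbar}{{\overline{W}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\et}{{\operatorname{et}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Insufficiency of the \'etale Brauer-Manin obstruction]{A short proof of the insufficiency of the \'etale Brauer-Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a global field, of any characteristic.
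We give a short proof of Poonen's theorem that some smooth projective
$3$-fold over $k$ has no rational point although its \'etale Brauer-Manin set
is nonempty.
The $3$-fold is given by one equation in separated variables,
and neither its Brauer group nor its fundamental group has to be determined.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\subsection{Background}

As in \cite{Poonen}, the word \defi{nice} abbreviates
``smooth, projective, and geometrically integral''.
For a nice variety $X$ over a global field $k$ there are inclusions
\[
  X(k) \subseteq X(\Adeles)^{\et,\Br} \subseteq X(\Adeles)^{\Br}
  \subseteq X(\Adeles);
\]
the definitions are in Section~\ref{S:obstructions}.
The set $X(\Adeles)^{\Br}$ goes back to Manin~\cite{Manin}.
Skorobogatov~\cite{Sk99} found a surface for which it is nonempty
while $X(\Adeles)^{\et,\Br}$ is empty.
Poonen~\cite{Poonen} then proved that over every global field
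of characteristic other than~$2$ there is a nice $3$-fold $X$ with
\begin{equation}\label{E:goal}
  X(k)=\emptyset \qquad\text{and}\qquad X(\Adeles)^{\et,\Br} \ne \emptyset,
\end{equation}
and Viray~\cite{Viray} treated characteristic~$2$.
Over number fields, other constructions were given by
Harpaz and Skorobogatov~\cite{HS}
and by Colliot-Th\'el\`ene, P\'al, and Skorobogatov~\cite{CPS}.

\subsection{Our result}

We prove by a single short argument that a nice $3$-fold
satisfying~\eqref{E:goal} exists over every global field
(Theorem~\ref{T:main}).

Take a finite subscheme $Z \subset \PP^1$, made of points of degrees
$2$ and~$3$, that has a point over every completion of $k$.
Take a nice curve $C$ with $C(k)$ finite and nonempty.
Let $\phi$ be a function on $\PP^1$ with zero locus $Z$,
and let $\gamma$ be a function on $C$ with a pole at each $k$-point.
For suitable choices, our $X$ is the hypersurface
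\begin{equation}\label{E:X}
  \phi(x_1)\,\phi(x_2)\,\phi(x_3)\,\gamma(c) = \lambda
\end{equation}
in $(\PP^1)^3 \times C$, blown up at its nodes.
Above a $k$-point of $C$, the equation says that some $x_i$ lies in $Z$.
So $X$ has local points everywhere and no $k$-point.
Let $W$ be such a fiber, with the nodes removed.
One sees by inspection that
\begin{enumerate}
\item[(i)] $W$ is geometrically simply connected;
\item[(ii)] over any extension of $k$, any two points of $W$
are joined by a chain of lines;
\item[(iii)] $W$ has points of degrees $2$ and~$3$.
\end{enumerate}
By (i), $W$ lifts to a twist of any finite \'etale torsor over $X$.
By (ii), (iii), and reciprocity, the lifted local points
are orthogonal to every Brauer class of that twist.

\subsection{Commentary}

The proof in \cite{Poonen} needs a Ch\^atelet surface violating the
Hasse principle, and it determines the \'etale covers of a conic bundle
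and their Brauer groups.
The $3$-folds of \cite[\S3]{CPS} rest on the corresponding results for
quadric bundles, and the shortest of those constructions needs a real place.

The closest work is \cite{HS}.
There the rational fiber is a grid of lines in $\PP^1 \times \PP^1$,
whose Brauer group is computed from exact sequences of \'etale sheaves.
The grid is not simply connected, and no curve could serve in that role
\cite[Remark~2.2]{HS}.
Covers are therefore controlled on the total space,
by placing the grid in a pencil with a second, simply connected,
singular curve.

We borrow several ideas.
The curve $C$ is Poonen's.
From \cite{HS} come the use of a reducible fiber built from $Z$,
the use of reciprocity over extensions of coprime degrees,
and the lifting of a simply connected subvariety to a twist,
which is applied there to weak approximation.
The last example of \cite[\S3.2]{CPS}, over $\Q$, points out that a simply
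connected fiber with constant Brauer group suffices;
there the first property is obtained by specializing fundamental groups,
and the second by a cohomological computation on the normalization.
Equations like~\eqref{E:X} with two variables $x_i$ occur in work of
Wu~\cite{Wu} on the Brauer-Manin obstruction under field extension.

What we add is the third variable.
It fills in the loops of the grid, so that the covers of the total space
need not be studied.
We also replace the computation of the Brauer group of the fiber by~(ii).
Apart from Brauer groups of fields, only that of $\PP^1$ is used,
and this is why characteristic~$2$, and $p$-torsion in characteristic~$p$,
need no separate treatment.

\subsection{Outline of the paper}

Sections \ref{S:notation} and~\ref{S:obstructions} fix terminology
and list the standard facts we use.
Section~\ref{S:surface} defines $W$,
and Sections \ref{S:covers} and~\ref{S:Brauer} treat its \'etale covers
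and the evaluation of Brauer classes on it.
Section~\ref{S:construction} builds $X$,
and Section~\ref{S:main} proves the theorem.

\section{Notation}\label{S:notation}

Throughout, $k$ is a global field, with completions $k_v$,
ad\`ele ring $\Adeles$, and separable closure $\kbar$.
Varieties may be reducible, and a bar denotes base extension to $\kbar$.
A scheme is \defi{simply connected} if it is nonempty and connected
and each of its finite \'etale covers is a disjoint union of copies of it,
called \defi{sheets}.
We write $\Br V$ for $H^2_{\et}(V,\G_m)$.

Besides Bertini's theorem and the basic theory of curves,
we use the following facts.
\begin{enumerate}
\item[(F1)] Over a separably closed field, the complement of finitely many
closed points in $\PP^1 \times \PP^1$ is simply connected.
(This holds for $\PP^1 \times \PP^1$ \cite[XI.1.1, X.1.7]{SGA1},
and by purity of the branch locus the points do not matter \cite[X.3]{SGA1}.)
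\item[(F2)] For any field $F$, the map $\Br F \to \Br \PP^1_F$
is an isomorphism \cite[\S6.1]{CTS}.
\item[(F3)] The local invariants of a Brauer class of a global field
are almost all $0$ and have sum~$0$.
Restriction to an extension of local fields of degree $n$
multiplies the invariant by~$n$.
\item[(F4)] An effective ample divisor on a nice variety of dimension
at least~$2$ is geometrically connected \cite[III.7.9]{Hartshorne}.
\item[(F5)] A nice curve of genus at least~$2$ over a number field
has finitely many rational points \cite{Faltings}.
\end{enumerate}
Fact (F5) serves only to supply the curve $C$,
which \cite{Poonen} requires as well.

\section{Obstructions to rational points}\label{S:obstructions}

Let $X$ be a proper $k$-variety, so that $X(\Adeles)=\prod_v X(k_v)$.
The set $X(\Adeles)^{\Br}$ consists of the $(P_v)$ such that
$\sum_v \inv_v A(P_v)=0$ for all $A \in \Br X$.

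Let $Y \to X$ be a right torsor under a finite \'etale $k$-group scheme $G$,
and let $\sigma \in Z^1(k,G)$.
The \defi{twist} $Y^\sigma \to X$ is the form of $Y \to X$ for which
$\tau \in \Gal(\kbar/k)$ acts on $\Ybar$ by
$y \mapsto {}^\tau y \cdot \sigma_\tau^{-1}$.
An adelic point of $X$ belongs to $X(\Adeles)^{\et,\Br}$ if,
for every such $G$ and $Y$, it is the image of a point of
$Y^\sigma(\Adeles)^{\Br}$ for some $\sigma$.

\section{A reducible surface}\label{S:surface}

\begin{lemma}\label{L:Z}
There is a finite \'etale $k$-subscheme $Z \subset \PP^1$,
containing closed points of degrees $2$ and~$3$,
such that $Z(k)=\emptyset$ and $Z(k_v) \ne \emptyset$ for all $v$.
\end{lemma}

\begin{proof}
Choose a Galois extension of $k$ with group $(\Z/2\Z)^2$,
and three closed points of $\PP^1$ whose residue fields are its
quadratic subextensions.
For all but finitely many $v$ the decomposition group is cyclic,
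so $v$ splits in one of these three fields.
By weak approximation, there is a monic cubic in $k[x]$ that has a root
in $k_v$ for each remaining $v$ and is irreducible modulo one further place.
It is irreducible and separable, and defines the fourth point of $Z$.
\end{proof}

Fix such a $Z$, and put
\[
  W_0 := (Z \times \PP^1 \times \PP^1) \cup (\PP^1 \times Z \times \PP^1)
         \cup (\PP^1 \times \PP^1 \times Z) \subset (\PP^1)^3.
\]
In the next two sections, $W$ is the complement in $W_0$ of any finite set $S$
of closed points disjoint from $Z \times Z \times Z$.
Fix $e \in \PP^1(k)$ that is not a coordinate of any geometric point of $S$.
Every point of $W_0$ with a coordinate equal to $e$ lies in $W$.
In particular, $W$ contains the copy $Z \times \{e\} \times \{e\}$ of $Z$.

\section{\'Etale covers of the surface}\label{S:covers}

\begin{proposition}\label{P:simply connected}
The variety $\Wbar$ is simply connected.
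\end{proposition}

\begin{proof}
Suppose that a variety $U$ is the union of two simply connected closed
subvarieties $U_1,U_2$ with nonempty connected intersection.
Then $U$ is simply connected.
Indeed, in a finite \'etale cover of $U$, each sheet over $U_1$
agrees over $U_1 \cap U_2$ with exactly one sheet over $U_2$, and conversely.
The unions of these pairs partition the cover into closed, hence open,
subsets of degree~$1$ over $U$.

Now $\Wbar$ is the union of the closed sets $W_{i,a}:=\{x_i=a\}$,
for $1 \le i \le 3$ and $a \in Z(\kbar)$.
Each is simply connected by (F1), and those with the same $i$ are disjoint.
Begin with one set $W_{1,a_0}$.
Attach, one at a time, all the $W_{2,a}$, then all the $W_{3,a}$,
and then the remaining $W_{1,a}$.
Within the set being attached, the intersection with the earlier ones is,
respectively,
\[
  \{x_1=a_0\}, \qquad
  \{x_1=a_0\} \cup \{x_2 \in Z\}, \qquad
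  \{x_2 \in Z\} \cup \{x_3 \in Z\}.
\]
These are a line, a comb, and a grid, with finitely many points removed.
Their crossing points lie in $Z \times Z \times Z$, so none has been removed.
Thus each intersection is nonempty and connected,
and the first paragraph applies at every step.
\end{proof}

\section{Brauer classes on the surface}\label{S:Brauer}

In this section, $s \colon W \to Y$ is a morphism to a proper $k$-variety.

\begin{lemma}\label{L:constant}
For any $A \in \Br Y$ and any field $F \supseteq k$,
the class $A(s(P)) \in \Br F$ is the same for all $P \in W(F)$.
\end{lemma}

\begin{proof}
Write $P \sim P'$ if $P,P' \in W(F)$ differ in at most one coordinate
and one of the other two coordinates lies in $Z$.
Then $P$ and $P'$ lie on a line that is contained in $W_F$ up to finitely many
points.
As $Y$ is proper, $s$ extends over this line to a morphism $\PP^1_F \to Y$,
so $A(s(P))=A(s(P'))$ by (F2).

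Two such moves take any point of $W(F)$ to a point $(a,e,e)$, $(e,a,e)$,
or $(e,e,a)$ with $a \in Z(F)$.
All of the latter points are linked by the chains
\[
  (a,e,e) \sim (a,b,e) \sim (e,b,e), \qquad a,b \in Z(F),
\]
and those obtained from them by permuting the coordinates.
\end{proof}

\begin{proposition}\label{P:Brauer}
The morphism $s$ maps $\prod_v W(k_v)$ into $Y(\Adeles)^{\Br}$.
\end{proposition}

\begin{proof}
Let $(P_v) \in \prod_v W(k_v)$ and $A \in \Br Y$,
and put $i_v:=\inv_v A(s(P_v))$.
Let $d \in \{2,3\}$.
Since $W$ contains a copy of $Z$, it has a point $Q$ over a separable
extension $K/k$ of degree~$d$.
For each place $w$ of $K$ above $v$, apply Lemma~\ref{L:constant}
to $P_v,Q \in W(K_w)$. By (F3), this gives
\[
  \sum_{w \mid v} \inv_w A(s(Q)) = \sum_{w \mid v} [K_w:k_v]\, i_v = d\, i_v.
\]
By (F3) for $K$, the $d\,i_v$ are almost all $0$ and have sum $0$.
The same then holds for $i_v=3i_v-2i_v$.
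\end{proof}

\section{Construction}\label{S:construction}

Fix a nice curve $C$ with $C(k)$ finite and nonempty.
A Fermat curve of large degree, invertible in $k$, will do.
For a number field, use (F5).
For a function field, take the genus to exceed that of $k$;
then all $k$-points are constant, since a curve cannot dominate
a curve of larger genus.

Let $D$ be an effective divisor, \'etale over $k$, of degree greater than $2g$
on a nice curve of genus $g$.
Then $D$ is very ample.
Since $k$ is infinite, Bertini's theorem gives a linearly equivalent
effective divisor that is \'etale over $k$ and disjoint from $D$.
So $D$ is the fiber above $0$ of a morphism to $\PP^1$
that is \'etale above $0$ and~$\infty$.
Apply this to $Z \subset \PP^1$, and to $C(k) \subset C$ enlarged by
enough closed points with separable residue fields.
After inverting the second function, we have finite morphisms
\[
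  \phi \colon \PP^1 \to \PP^1, \qquad \gamma \colon C \to \PP^1,
\]
both \'etale above $0$ and $\infty$,
with $\phi^{-1}(0)=Z$ and $\gamma(C(k))=\{\infty\}$.

Put $(\phi_1,\phi_2,\phi_3,\phi_4):=(\phi,\phi,\phi,\gamma)$, and let
$\Phi \colon (\PP^1)^3 \times C \to (\PP^1)^4$ be the product of these maps.
Each $\phi_i$ is generically \'etale, so it has finitely many critical values
in an algebraic closure of $k$.
Choose $\lambda \in k^\times$ not of the form
$\lambda_1\lambda_2\lambda_3\lambda_4$ with $\lambda_i$ a critical value
of $\phi_i$.

Give $(\PP^1)^4$ the coordinates $(p_i:q_i)$.
Let $X_0$ be the inverse image under $\Phi$ of the hypersurface
\[
  p_1p_2p_3p_4=\lambda\, q_1q_2q_3q_4;
\]
this is the precise meaning of~\eqref{E:X}.
Let $\Sigma \subset X_0$ be the inverse image of the six points
having two coordinates $0$ and two coordinates $\infty$.
Define $X$ to be the blow-up of $X_0$ along the finite \'etale
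$k$-scheme $\Sigma$.

\begin{lemma}\label{L:nice}
The $3$-fold $X$ is nice.
\end{lemma}

\begin{proof}
Let $P$ be a geometric point of $X_0$.
Let $I$ and $J$ be the sets of indices $i$ for which $\phi_i$ takes
the value $0$, respectively $\infty$, at $P$.
By the equation, both are empty or both are nonempty.

If both are empty, the equation near $P$ is $\prod \phi_i=\lambda$,
with differential $\lambda \sum d\phi_i/\phi_i$.
The four terms involve separate variables,
and by the choice of $\lambda$ they do not all vanish at $P$.
So $X_0$ is smooth at $P$.

If both are nonempty, the functions $u_i:=\phi_i$ for $i \in I$
and $u_j:=1/\phi_j$ for $j \in J$ are part of a system of \'etale coordinates
at $P$, and the equation is
\[
  \prod_{i \in I} u_i = (\text{unit}) \cdot \prod_{j \in J} u_j.
\]
If $\#I=1$ or $\#J=1$, it has a nonzero linear term, so $X_0$ is smooth at $P$.
Otherwise $\#I=\#J=2$, which means that $P \in \Sigma$.
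After renumbering, the equation is then $u_1u_2=\lambda u_3u_4$.
In every characteristic this is the cone over a smooth quadric surface,
and blowing up the vertex resolves it.

Thus $X$ is smooth and projective.
Since $\Phi$ is finite, $X_0$ is an ample divisor,
so it is geometrically connected by (F4).
The fibers of $X \to X_0$ are points and quadric surfaces,
so $X$ is geometrically connected too.
\end{proof}

\section{No \'etale Brauer-Manin obstruction}\label{S:main}

Fix $c \in C(k)$.
Since $\gamma(c)=\infty$, the fiber of $X_0 \to C$ above $c$ is given by
$p_1p_2p_3=0$, so it is $W_0$.
At a point of $\Sigma$ in this fiber, one of $x_1,x_2,x_3$ is a pole of $\phi$.
Hence $S:=\Sigma \cap W_0$ is disjoint from $Z \times Z \times Z$.
So $W:=W_0-S$ is as in Section~\ref{S:surface},
and it is a locally closed subvariety of $X$.

\begin{theorem}\label{T:main}
Let $k$ be any global field, and let $X$ be the nice $3$-fold of
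Section~\ref{S:construction}.
Then $X(k)$ is empty, while $X(\Adeles)^{\et,\Br}$ contains
the nonempty set $\prod_v W(k_v)$.
\end{theorem}

\begin{proof}
The fiber of $X_0$ above every $k$-point of $C$ is $W_0$,
and $W_0(k)=\emptyset$ because $Z(k)=\emptyset$.
Hence $X(k)=\emptyset$.
Each $W(k_v)$ is nonempty, because $W$ contains a copy of $Z$.

Let $Y \to X$ be a right torsor under a finite \'etale $k$-group scheme $G$.
By Proposition~\ref{P:simply connected}, the inclusion of $\Wbar$ in
$\overline{X}$ has a lift $s \colon \Wbar \to \Ybar$,
and $G(\kbar)$ acts simply transitively on the set of lifts.
Define $\sigma_\tau \in G(\kbar)$ by ${}^\tau s = s \cdot \sigma_\tau$
for $\tau \in \Gal(\kbar/k)$.
Then $\sigma$ is a $1$-cocycle, continuous because $s$ is defined over
a finite extension of $k$.
By construction $s$ is invariant under the twisted Galois action,
so it descends to a $k$-morphism $s \colon W \to Y^\sigma$ over $X$.
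Any $(P_v) \in \prod_v W(k_v)$ is the image of $(s(P_v))$,
which lies in $Y^\sigma(\Adeles)^{\Br}$ by Proposition~\ref{P:Brauer}.
\end{proof}

\begin{remark}
As in Poonen's example, $X(\Adeles)^{\et,\Br}$ contains all the adelic points
of the fiber $X_c$, for every $c \in C(k)$.
Indeed, a $k_v$-point of $X_c-W$ lies on an exceptional quadric,
which is isomorphic to $\PP^1 \times \PP^1$ over $k_v$.
The strict transform of the double line of $W_0$ through the corresponding
node meets this quadric in a $k_v$-point.
So the given point is joined to some $P_v \in W(k_v)$ by a chain of
morphisms $\PP^1_{k_v} \to X$, linked at $k_v$-points.
A finite \'etale cover of $\PP^1_{k_v}$ has a section through each of its
$k_v$-points, so the chain lifts to $Y^\sigma$, starting from $s(P_v)$.
By (F2), Brauer classes are constant along the lifted chain.
\end{remark}

\begin{remark}
Here is an example over $\Q$.
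The polynomial $h(x):=(x^2+3)(x^3-19)$ has a root in $\mathbb{R}$ and in every
$\Q_p$: use the first factor if $p \equiv 1 \pmod 3$, and the second otherwise.
Let $\phi:=h/(h+1)$.
Let $C$ be the nice model of $y^2=t^4+1$.
By Fermat, its rational points are the four poles of $\gamma:=t+1/t$.
The critical values of $\gamma$ are $\pm 2$ and $\pm\sqrt{2}$,
which are $5$-adic units.
So are those of $\phi$: a $5$-integral root of $h'$ reduces to $0$ or $2$,
where $h$ reduces to $3$, and $\phi$ reduces to $1$ at every nonintegral point.
Thus we may take $\lambda=5$, and $X$ is a nice model of
\[
  (t^2+1) \prod_{i=1}^3 h(x_i) = 5t \prod_{i=1}^3 \bigl(h(x_i)+1\bigr),
  \qquad y^2=t^4+1.
\]
\end{remark}

\begin{remark}
At the price of a deeper theorem, one can omit $x_3$ and obtain a surface.
Define $X' \subset (\PP^1)^2 \times C$ by $\phi(x_1)\phi(x_2)\gamma(c)=\lambda$,
where $\lambda$ is not a product of critical values of the three factors.
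The case $\#I=\#J=2$ of Lemma~\ref{L:nice} cannot occur,
so $X'$ is nice, and again $X'(k)=\emptyset$.
Its fiber above $c \in C(k)$ is the geometrically connected grid
$\Gamma:=(Z \times \PP^1) \cup (\PP^1 \times Z)$,
to which the arguments of Section~\ref{S:Brauer} apply.
The Grothendieck-Lefschetz theorem \cite[XII.3.5]{SGA2} says that every finite
\'etale cover of a smooth ample divisor in a nice $3$-fold extends to
the $3$-fold.
Since $(\PP^1)^2 \times \{c\}$ is geometrically simply connected,
every finite \'etale cover of $\overline{X'}$ therefore splits
over $\overline{\Gamma}$.
This can replace Proposition~\ref{P:simply connected} in the proof of
Theorem~\ref{T:main}, so $X'$ satisfies~\eqref{E:goal}.
For number fields, the existence of such surfaces is the main result
of~\cite{HS}.
\end{remark}

\end{document}
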